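# A short existence proof for the power-law thin-film equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gladbach, Jansen and Lienstromberg proved that the one-dimensional power-law thin-film equation with a convex potential has global non-negative weak solutions for every flow-behaviour exponent $\alpha>0$. We give a short, self-contained proof. It uses one limit, regularises neither the mobility nor the potential nor the initial datum, and needs no chain rule in time. The nonlinear flux is identified by the inequality $2a(a-b)\ge a^2-b^2$. We also give short proofs of their results on gradient-flow structure and lift-off.

## 1. Introduction

Let $\Omega$ be a bounded open interval, $S=[0,\infty)\times\bar\Omega$ and $\alpha>0$. Put

$$p=\alpha+1,\qquad q=\frac{\alpha+1}{\alpha},\qquad \gamma=\frac1{5\alpha+3},\qquad \Psi(s)=|s|^{\alpha-1}s .$$

We assume throughout:

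- **(m)** $m$ is continuous on $[0,\infty)$, $m(0)=0$, and $m>0$ on $(0,\infty)$.
- **(G)** $G\in C^2((0,\infty))$ is convex and non-negative, and $G(0)=\lim_{s\downarrow0}G(s)\in[0,\infty]$.

We set $G=+\infty$ on $(-\infty,0)$, so that $G$ is convex and lower semicontinuous on $\mathbb R$. Write

$$E(v)=\int_\Omega \tfrac12v_x^2+G(v)\,dx,\qquad f[v]=v_{xxx}-G''(v)v_x .$$

Thus $E(v)<\infty$ implies $v\ge0$. The problem is

$$u_t+j_x=0,\qquad j=m(u)\Psi(f[u]),\qquad u_x=j=0\ \text{ on }\partial\Omega,\qquad u(0)=u_0 .$$

**Theorem 1** ([GJL, Theorem 3.4]). *Let $u_0\in H^1(\Omega)$ with $u_0\ge0$ and $E(u_0)<\infty$. There is a function $u\ge0$ on $S$ with $u(0)=u_0$ and the following properties.*

**(a)** *$u\in L^\infty(0,\infty;H^1(\Omega))$, and $|u(t,x)-u(s,y)|\le C(|t-s|^\gamma+|x-y|^{1/2})$ on $S$.*

**(b)** *$u\in L^p(I;W^{3,p}(V))$ for every compact rectangle $I\times V\subset\{u>0\}$. Moreover, $u_x=0$ at almost every point of $(0,\infty)\times\partial\Omega$ where $u>0$.*

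**(c)** *The flux $j=\mathbf 1_{\{u>0\}}\,m(u)\Psi(f[u])$ lies in $L^q(S)$, $u_t\in L^q(0,\infty;W^{1,p}(\Omega)')$, and*

$$\int_0^\infty\langle u_t,\varphi\rangle\,dt=\iint_S j\,\varphi_x\qquad\text{for all }\varphi\in L^p(0,\infty;W^{1,p}(\Omega)).$$

**(d)** *For every $t\ge0$,*

$$E(u(t))+\int_0^t\!\!\int_{\{u(s)>0\}}m(u)\,|f[u]|^p\,dx\,ds\le E(u_0).$$

We call such a function a *weak solution*. The hypotheses are slightly weaker than in [GJL], where $m$ is locally Lipschitz. The appendix records a misprinted exponent in the original statement.

### Previous work

The solution concept, and existence for $\alpha=1$ and $G=0$, are due to Bernis and Friedman [BF]. Ansini and Giacomelli [AG] treated shear-thinning fluids with $G=0$ and power mobilities. They used a two-step regularisation and a Galerkin scheme, and also obtained finer information on the free boundary. Jansen, Lienstromberg and Nik [JLN] treated all $\alpha>0$ for positive data, locally in time or near constants. More recent constructions concern $\alpha>2$ near a linear profile [GLN], and $\alpha=1$ with concave mobility [MP].

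To my knowledge, [GJL] contains the only proof of Theorem 1 in its full generality. That proof replaces $G$ by a singular potential $G_\sigma$ and discretises time with step $h$. It lets $h\to0$ and identifies the flux through a chain rule and an energy-dissipation equality. It then lets $\sigma\to0$ and identifies the flux again, through localised energy identities and Minty's trick. It passes through fifteen intermediate results. These invoke the Helmholtz decomposition, elliptic $L^p$ estimates, the Aubin–Lions–Simon lemma, its discrete version by Dreher and Jüngel, and a generalised Lions–Magenes theorem.

### What is new

The contribution is the proof in Section 2, which uses none of those tools. It rests on two observations.

1. **The approximations need not be positive.** We minimise with the original degenerate mobility under the constraint $u\ge0$. We need the Euler–Lagrange equation only where the limit is positive, and there the constraint is inactive. On the zero set, the dissipation bound forces the limit flux to vanish.

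2. **The limit satisfies the discrete continuity equation too,** once its flux is averaged over a time step. We can therefore subtract it from the approximation and estimate the difference at the discrete level. This replaces every chain rule and energy identity, and it works in the same way for all $\alpha>0$.

Several ingredients are borrowed. The minimisation over fluxes with lagged mobility is that of [GJL]. Non-negativity was imposed as a constraint in the Newtonian finite element scheme of [BBG], and it is built into Wasserstein-type schemes [O, LMS]. Deducing continuity in time from continuity in space goes back, for this equation, to [BF]. Step 4 is in the spirit of the div–curl lemma [Mu], and it ends with the strict monotonicity argument of Leray and Lions [LL].

In [GJL] the theorem is phrased for the accumulation points of the solutions with potentials $G_\sigma$. Section 3 recovers that form too. Section 4 treats the gradient-flow structure and lift-off. Neither section is needed for Theorem 1.

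## 2. Proof of Theorem 1

The constants $c,C>0$ do not depend on the time step $h$.

### Step 1. One time step

Let $h>0$ and let $v\in H^1(\Omega)$ have finite energy. Over $j\in H^2(\Omega)\cap H^1_0(\Omega)$, minimise

$$F(j)=E(v-hj_x)+\frac hq A(j),\qquad A(j)=\int_\Omega\frac{|j|^q}{m(v)^{1/\alpha}}\,dx,$$

where $0/0=0$ and $a/0=\infty$ for $a>0$. We have $F(0)<\infty$. Along a minimising sequence $j_{xx}$ is bounded in $L^2$, so a subsequence converges weakly in $H^2$ and strongly in $C^1(\bar\Omega)$. By weak lower semicontinuity of the $L^2$ norm and Fatou's lemma, its limit $j$ is a minimiser. Put $U=v-hj_x$.

For $0<\theta<1$, convexity of $E$ gives

$$E(U)+\tfrac hqA(j)\le F(\theta j)\le\theta E(U)+(1-\theta)E(v)+\theta^q\,\tfrac hqA(j).$$

Rearranging, dividing by $1-\theta$ and letting $\theta\uparrow1$, we obtain

$$E(U)+hA(j)\le E(v).\tag{1}$$

Let $O=\{x\in\bar\Omega: v(x)>0,\ U(x)>0\}$. Take $\zeta\in C^\infty(\bar\Omega)$ with support in $O$ and $\zeta=0$ on $\partial\Omega$. Since $v$ and $U$ are bounded away from zero on this support, we may differentiate $F(j+\varepsilon\zeta)$ at $\varepsilon=0$. This gives

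$$\int U_x\zeta_{xx}=\int g\,\zeta,\qquad g=G''(U)U_x+\Psi^{-1}\big(j/m(v)\big).$$

So $U_{xxx}=g\in L^2_{\rm loc}(O)$. Then $U_x$, and hence $g$, is continuous on $O$. Integrating by parts twice leaves $[U_x\zeta_x]_{\partial\Omega}=0$, where $\zeta_x$ is arbitrary on $O\cap\partial\Omega$. Therefore

$$U\in C^3(O),\qquad j=m(v)\Psi(f[U])\ \text{ in }O,\qquad U_x=0\ \text{ on }O\cap\partial\Omega.\tag{2}$$

### Step 2. Compactness

Starting from $u_0$, let $(u_k,j_k)$ be the pair $(U,j)$ obtained from $v=u_{k-1}$. For $(k-1)h<t\le kh$ put

$$u^h(t)=u_k,\qquad j^h(t)=j_k,\qquad m^h(t)=m(u_{k-1}),$$

and put $u^h(t)=u_0$ for $t\le0$. Since $A$ is finite at each minimiser, we can write $j^h=(m^h)^{1/p}w^h$ a.e., with $w^h=0$ where $m^h=0$. Summing (1) gives

$$E(u^h(t))+\int_0^t\!\!\int_\Omega|w^h|^q\le E(u_0)\qquad(t\ge0).\tag{3}$$

The scheme conserves $\int_\Omega u^h$. Hence $u^h(t)$ is bounded in $H^1\subset C^{1/2}(\bar\Omega)$ uniformly in $t$, and $w^h$ and $j^h$ are bounded in $L^q(S)$.

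For non-negative multiples $s<t$ of $h$, put $J=\int_s^tj^h\,d\tau$. Then $J_x=u^h(s)-u^h(t)$. Let $a=\max|J_x|$. By the $C^{1/2}$ bound, $J_x$ keeps its sign and $|J_x|\ge a/2$ on an interval of length $ca^2$. So $|J|\ge ca^3$ on at least half of that interval. With Hölder's inequality we get

$$c\,a^{3+2/q}\le\|J\|_{L^q(\Omega)}\le C(t-s)^{1/p}.$$

Since $p(3+2/q)=1/\gamma$, it follows for all $s,t$ that

$$|u^h(t,x)-u^h(s,y)|\le C\big((|t-s|+h)^\gamma+|x-y|^{1/2}\big).$$

Apply the Arzelà–Ascoli theorem to the piecewise affine interpolants in time, which differ from $u^h$ by $O(h^\gamma)$. Along a sequence $h\to0$ we obtain $u^h\to u$ and $m^h\to m(u)$ locally uniformly on $S$. The limit is non-negative, and satisfies $u(0)=u_0$ and (a). We may also assume that

$$w^h\rightharpoonup w,\qquad j^h\rightharpoonup j:=m(u)^{1/p}w\qquad\text{in }L^q(S).$$

In particular, $j=0$ on $\{u=0\}$.

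Passing to the limit in $J_x=u^h(s)-u^h(t)$, where $J=0$ on $\partial\Omega$, gives

$$\int_\Omega\big(u(t)-u(s)\big)\zeta=\int_s^t\!\!\int_\Omega j\,\zeta_x\qquad(0\le s<t,\ \zeta\in W^{1,p}(\Omega)).\tag{4}$$

That is, $u_t\in L^q(0,\infty;W^{1,p}(\Omega)')$ and $\langle u_t,\zeta\rangle=\int_\Omega j\zeta_x$. By lower semicontinuity, (3) holds for $(u,w)$ and every $t$.

It remains to prove (b) and

$$j=m(u)\Psi(f[u])\quad\text{a.e. in }\{u>0\}.\tag{5}$$

Indeed, (c) then follows from (4). Also $|w|^q=m(u)|f[u]|^p$ on $\{u>0\}$, which gives (d).

### Step 3. Bounds where the limit is positive

Let $Q=I\times V\subset\{u>0\}$ be a compact rectangle. For small $h$, both $u^h$ and $u^h(\cdot-h)$ are at least $c$ on $Q$. So (2) applies there, and $f^h:=f[u^h]=\Psi^{-1}(j^h/m^h)$ is bounded in $L^p(Q)$.

Since $W^{3,p}(V)$ embeds compactly in $C^2(V)$, for every $\varepsilon>0$ we have the interpolation inequality

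$$\|z\|_{C^2(V)}\le\varepsilon\|z_{xxx}\|_{L^p(V)}+C_\varepsilon\|z\|_{C(V)}.\tag{6}$$

In $u^h_{xxx}=f^h+G''(u^h)u^h_x$, the factor $G''(u^h)$ is bounded on $Q$, so (6) lets us absorb the last term. Hence $u^h$ is bounded in $L^p(I;W^{3,p}(V))$ and converges weakly to $u$ in that space.

Now apply (6) to $z:=u^h-u$, which tends to zero uniformly on $Q$. We get

$$z\to0\quad\text{in }L^p(I;C^2(V)).\tag{7}$$

Thus the boundary condition in (2) passes to the limit, and (b) is proved. With $f:=f[u]$, we also have

$$f^h-f\rightharpoonup0\quad\text{and}\quad (f^h-f)-z_{xxx}\to0\qquad\text{in }L^p(Q).\tag{8}$$

### Step 4. Identification of the flux

Extend $j$ by zero to $t<0$ and let $T_hj(t)=\frac1h\int_{t-h}^tj\,d\tau$. Then $T_hj\to j$ in $L^q(S)$. Subtracting (4) from the scheme gives, for $t>h$,

$$z(t)-z(t-h)=-h\,r_x(t),\qquad r:=j^h-T_hj.\tag{9}$$

Let $0\le\varphi\in C_c^\infty(\operatorname{int}Q)$ and let $h$ be small. Test (9) with $(\varphi z_x)_x$, which belongs to $W^{1,p}$ and has compact support for a.e. $t$. Using $2a(a-b)\ge a^2-b^2$, we find

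$$\int r\,(\varphi z_x)_{xx}\,dx=-\frac1h\int\varphi\,z_x(t)\big(z_x(t)-z_x(t-h)\big)\,dx\le\frac1{2h}\int\varphi\,\big(z_x(t-h)^2-z_x(t)^2\big)\,dx .$$

Integrate in time and move the difference quotient onto $\varphi$:

$$\iint r\,(\varphi z_x)_{xx}\le\tfrac12\|\varphi_t\|_\infty\iint_Qz_x^2.\tag{10}$$

The right side tends to zero. Indeed, the $H^1$ bound gives $\int_Vz_x^2\,dx\le C\|z_x\|_{C(V)}$, and (7) applies.

On the left, $r=j^h-j+o(1)$ in $L^q$. By (7) and (8), $(\varphi z_x)_{xx}=\varphi(f^h-f)+o(1)$ in $L^p$. Both factors are bounded in these spaces, so

$$\limsup_{h\to0}\iint\varphi\,(j^h-j)(f^h-f)\le0 .$$

Here we may replace $j$ by $m^h\Psi(f)$, because their difference converges strongly in $L^q(Q)$ while $f^h-f\rightharpoonup0$. This gives

$$\limsup_{h\to0}\iint\varphi\,m^h\big(\Psi(f^h)-\Psi(f)\big)(f^h-f)\le0 .$$

The integrand is non-negative, so it tends to zero a.e. along a subsequence. Since $m^h\ge c$ and $\Psi$ is strictly increasing, $f^h\to f$ a.e. on $\{\varphi>0\}$. Hence $j^h\to m(u)\Psi(f)$ a.e. there. Weak and pointwise limits coincide, and $Q$ and $\varphi$ were arbitrary. This proves (5), and with it Theorem 1. ∎

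## 3. Limits of solutions

Weak solutions in this class need not be unique, and our scheme need not select the same one as [GJL]. For instance, in our scheme an initially dry interval stays dry. However, the same argument covers their approximations.

**Corollary 2.** *Let $G_i$ satisfy (G), with $G_i=G$ on $[\sigma_i,\infty)$ and $\sigma_i\to0$, and let $E_i$ be the corresponding energies. Let $u^i$ be weak solutions for $G_i$, with $u^i(0)\to u_0$ in $H^1$ and $E_i(u^i(0))\to E(u_0)<\infty$. Then a subsequence converges locally uniformly on $S$, and every such limit is a weak solution for $G$ with datum $u_0$.*

*Proof.* Run Steps 2–4 with $u^i$, its flux $j^i$ and $m(u^i)$ in place of $u^h$, $j^h$ and $m^h$. Properties (b)–(d) supply the continuity equation, the flux law, the boundary condition and (3). Only two points change.

First, Fatou's lemma in (3) now requires $\liminf G_i(s_i)\ge G(s)$ whenever $0\le s_i\to s$. By convexity, $G_i$ eventually lies above the tangent line to $G$ at any given positive point. On $[0,\infty)$ the supremum of these lines is $G$, so the inequality holds.

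Second, in Step 4 choose $h=h_i\to0$ so small that $\|T_{h_i}j^i-j^i\|_{L^q}\to0$, and put $r=T_{h_i}(j^i-j)$. By (4) for $u^i$ and $u$, we again have $z(t)-z(t-h)=-hr_x(t)$. Also $r=j^i-j+o(1)$ in $L^q$. These are the only properties of $r$ that were used. ∎

Taking $G_i=G_{\sigma_i}$ and replacing $\sigma_i$ by $2\sigma_i$ in the hypothesis gives [GJL, Theorem 3.4] in its original form.

## 4. Gradient-flow structure and lift-off

### The energy identity

For positive functions the chain rule follows from convexity by a classical argument (compare [Br]).

**Proposition 3.** *Let $u$ be continuous and positive on $[0,T]\times\bar\Omega$. Assume that $u\in L^\infty(0,T;H^1)\cap L^p(0,T;W^{3,p})$ and that $u_x=0$ on $\partial\Omega$ for a.e. $t$. If (4) holds on $[0,T]$ for some $j\in L^q$, then*

$$E(u(s))-E(u(t))=\int_s^t\!\!\int_\Omega j\,f[u]\qquad\text{for all }0\le s<t\le T.$$

*Proof.* The function $e(t)=E(u(t))$ is bounded and lower semicontinuous. Write $f=f[u]$. Convexity of $E$ and (4), with $\zeta=G'(u(s))-u_{xx}(s)$, give

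$$e(t)-e(s)\ge-\int_\Omega f(s)\int_s^tj\,d\tau\,dx\qquad\text{for a.e. }s\text{ and all }t.\tag{11}$$

Take $t=s\pm h$, divide by $h$ and let $h\to0$. This shows that $e'=-\int_\Omega jf$ in distributions. So $e$ agrees a.e. with an absolutely continuous function $\tilde e$ having this derivative.

Lower semicontinuity gives $e\le\tilde e$ everywhere. For the reverse inequality, average (11) over $s$ in an interval $I$ shrinking to $t$. The averaged right side is at least $-\|f\|_{L^p(I\times\Omega)}\|j\|_{L^q(I\times\Omega)}$, which tends to zero. Hence $e(t)\ge\tilde e(t)$. ∎

In particular $u\in C([0,T];H^1)$, since $u$ is weakly continuous and its norm is continuous. Young's inequality now gives

$$E(u(s))-E(u(t))\le\int_s^t\!\!\int_\Omega\frac1q\frac{|j|^q}{m(u)^{1/\alpha}}+\frac1p\,m(u)|f[u]|^p,$$

with equality exactly when $j=m(u)\Psi(f[u])$ a.e. This is the gradient-flow characterisation of positive solutions in [GJL].

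If $\int_0^1\sqrt G\,ds=\infty$, as for the potentials $G_\sigma\gtrsim s^{-2}$, every weak solution is uniformly positive. Indeed, with $M$ the conserved mean of $u$, the Modica–Mortola inequality gives

$$\int_{\min u(t)}^M\sqrt{2G(s)}\,ds\le\int_\Omega|u_x|\sqrt{2G(u)}\,dx\le E(u_0).$$

So Theorem 1 and Proposition 3 also give global positive solutions of the modified problem of [GJL], with equality in (d). We do not revisit the uniqueness statement made there for $\alpha=1$.

### Lift-off

Let $\Omega=(0,1)$, $G=0$ on $[0,\infty)$, and $M>0$. Put

$$R(y)=\Big(\int_y^{2M}\big(s^p/m(s)\big)^{1/\alpha}\,ds\Big)^\alpha .$$

For $m(s)=s^n$, as $y\downarrow0$, the function $R$ is bounded if $n<2\alpha+1$. It is of order $|\log y|^\alpha$ if $n=2\alpha+1$, and of order $y^{2\alpha+1-n}$ if $n>2\alpha+1$. So $R$ is integrable at $0$ exactly when $n<2\alpha+2$, which is the range in [GJL, Theorem 4.1]. The next theorem extends that result to general mobilities.

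**Theorem 4.** *Suppose that $R$ is integrable at $0$, and put*

$$t_0=C_\alpha M^{-3\alpha-1}\int_0^{M/2}R(y)\,dy$$

*for a suitable constant $C_\alpha$. Let $u_0\in H^1(0,1)$ have mean $M$.*

1. *If $\|u_0'\|_2^2<3M^2$, every weak solution satisfies $u\ge M/2$ for $t\ge t_0$.*
2. *If $\|u_0'\|_2^2=3M^2$, some weak solution does. If in addition $u_0$ has a zero, then $u_0$ is $v_*(x)=\frac{3M}2(1-x^2)$ or its reflection.*

*Proof.* If $v$ has mean $M$, then $v(x)-M=\int_0^x\xi v'\,d\xi-\int_x^1(1-\xi)v'\,d\xi$. By Cauchy–Schwarz,

$$|v(x)-M|\le\Big(\frac{x^3+(1-x)^3}3\Big)^{1/2}\|v'\|_2\le\frac{\|v'\|_2}{\sqrt3}.\tag{12}$$

The case of equality gives the last assertion of part 2.

Next let $v\in W^{3,p}(0,1)$ satisfy $v'(0)=v'(1)=0$ and $0<y\le v\le2M$, and suppose $L=\max|v'|>0$. We claim that

$$D(v):=\int_0^1m(v)|v'''|^p\ \ge\ c_\alpha\,\frac{L^{3\alpha+2}}{R(y)}.\tag{13}$$

After a reflection, $v'(b)=L$ at an interior point $b$, and then $v''(b)=0$. As in [GJL, Lemma 4.5], let $a$ be the last point before $b$ at which $v'=L/2$. Then $v''(a)\ge0$, and $v'\ge L/2$ on $[a,b]$. Using the classical identity $(\frac12v'^2-vv'')'=-vv'''$, Hölder's inequality and the substitution $s=v(x)$, we get

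$$\frac38L^2\le\Big[\tfrac12v'^2-vv''\Big]_a^b\le\int_a^bv\,|v'''|\le D(v)^{1/p}\Big(\frac2L\int_y^{2M}\big(s^p/m(s)\big)^{1/\alpha}ds\Big)^{1/q}.$$

Raising this to the power $p$ proves (13).

For part 1, put $y(t)=M-\|u_x(t)\|_2/\sqrt3$. By (d) and (12),

$$0<y(0)\le y(t)\le u(t,\cdot)\le2M.$$

So Proposition 3 applies, and $y$ is non-decreasing. While $y\le M/2$, we have $\max|u_x|\ge\|u_x\|_2\ge M/2$. On that time interval $y$ is absolutely continuous, and (13) gives

$$y'=\frac{D(u)}{\sqrt3\,\|u_x\|_2}\ge\frac{M^{3\alpha+1}}{C_\alpha R(y)}\quad\text{a.e.}$$

Integrating $R(y)y'$ shows that $y(t)\ge M/2$ for $t\ge t_0$.

For part 2, apply part 1 to the data $M+\theta(u_0-M)$ with $0<\theta<1$. Then let $\theta\uparrow1$, using Corollary 2 with $G_i=G$. ∎

## Appendix. Slips in the printed statements of [GJL]

**The exponent of $u_t$.** In [GJL, Theorem 3.4] the time exponent of $u_t$ is printed as $p=\alpha+1$. The exponent proved there, in Proposition 3.1(iv), is $q$. This is also the exponent dual to the test functions, and it is the one in Theorem 1.

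The printed exponent is false for $\alpha>1$. To see this, take $\Omega=(0,1)$, $G=0$ and

$$u_0=1+\varepsilon\sum_{i\ge1}i^{-1}2^{-i}\cos(2^i\pi x)\in H^1.$$

For small $\varepsilon$, (d) and (12) give $u\ge1/2$. So for each $\tau>0$ there is $t<\tau$ with $\|u_{xxx}(t)\|_p\le C\tau^{-1/p}$ and $u_x(t)=0$ on $\partial\Omega$. The $N$-th cosine coefficient of $u(t)$ is then $O(N^{-3}\tau^{-1/p})$. If $u_t$ belonged to $L^p(0,\infty;(W^{1,p})')$, that of $u(t)-u_0$ would be $O(N\tau^{1/q})$. Choosing $\tau=N^{-4}$ would make the coefficients of $u_0$ of size $O(N^{1-4/q})$. This is false, because $q<2$.

**The lift-off statement.** The threshold in [GJL, Theorem 4.1] is defined as $\int_0^1|v_*'|^2$. This integral equals $3M^2$, although it is printed as $9M^2/2$. The identification of $u_0$ in part 2 requires that $u_0$ have a zero, as the example $M+\frac{\sqrt6M}{\pi}\cos\pi x$ shows.
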